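\documentclass[twocolumn,aps,secnumarabic,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Flipped and simple quadrisecants of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every tame knot in $\R^3$ has an essential flipped
quadrisecant, unless it is a cable, with even winding number, of a
possibly trivial knot.  The $(2,q)$ torus knots are true exceptions.
We also construct a $5_2$ knot with no simple quadrisecant.  This
settles a two-part conjecture of Denne: the part about the figure-eight
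knot is true, and holds for all hyperbolic knots, while the part about
$5_2$ is false.
\end{abstract}

\maketitle

\section{Introduction}

Four collinear points on a knot are ordered in two ways, along the line
and around the knot.  Up to symmetry, the two orders can be related in
three ways, and one may ask which of the three are forced by the knot
type.

\begin{definition} A \emph{quadrisecant} $abcd$ of a knot $K$ consists
of four points which lie in this order on a line $l$ and belong to
different components of $K \cap l$.  It is \emph{simple},
\emph{flipped}, or \emph{alternating} if, in the cyclic order of the
four points on $K$, the point opposite $a$ is $c$, $d$, or $b$,
respectively.
\end{definition}

Pannwitz \cite{Pannwitz} and Morton and Mond \cite{MM} found
quadrisecants on non-trivial knots in general position.  Two later
theorems apply to all tame knots:

\begin{theorem}[Kuperberg \cite{Kuperberg}] A tame knot with no
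quadrisecant is trivial.
\end{theorem}

\begin{theorem}[Denne \cite{Denne:thesis}] A tame knot with no
alternating quadrisecant is trivial. \label{th:denne}
\end{theorem}

Alternating quadrisecants also give a formula for the second Conway
coefficient \cite{BCSS}.  To our knowledge, no knot type has been shown
to force either of the other two kinds.  On the evidence of examples
computed by Jin \cite{Jin}, Denne proposed the following
\cite[\S 2.3]{Denne:survey}.  The word ``essential'' is defined below.

\begin{conjecture}[Denne] Among knots of finite total curvature, every
figure-eight knot has an essential flipped quadrisecant, and every $5_2$
knot has an essential simple quadrisecant. \label{conj}
\end{conjecture}

We prove the first statement in a much stronger form and disprove the
second.  An \emph{even cable} is a simple closed curve on the boundary
of a tubular neighborhood of a knot, possibly trivial, which runs along
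that knot a non-zero even number of times.  The unknot is an even cable.

\begin{theorem} Every tame knot which is not an even cable has an
essential flipped quadrisecant. \label{th:flipped}
\end{theorem}

\begin{theorem} There is a piecewise smooth $5_2$ knot, of finite total
curvature, with no simple quadrisecant. \label{th:simple}
\end{theorem}

Theorem~\ref{th:flipped} covers all hyperbolic knots, in particular the
figure-eight knot.  It also covers all composite knots and the $(p,q)$
torus knots with $p,q \ge 3$ odd.  It assumes neither finite total
curvature nor general position.  Some non-trivial even cables must be
excluded:

\begin{theorem} Each $(2,q)$ torus knot has a representative whose
quadrisecants are all alternating.  The figure-eight knot has a
representative with no simple quadrisecant. \label{th:torus}
\end{theorem}

Together with Theorem~\ref{th:denne}, these results answer the opening
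question for knots with at most five crossings.

\begin{corollary} The knot types $3_1$ and $5_1$ force alternating
quadrisecants and no other kind.  The knot types $4_1$ and $5_2$ force
alternating and flipped quadrisecants, but not simple ones.
\end{corollary}

We use the definition of ``essential'' from \cite{DDS,Denne:survey},
which refines Kuperberg's topological non-triviality.  A \emph{secant}
is a line segment with both ends on $K$.  We allow it to be a single
point.

\begin{definition} Let $\gamma$ be an arc of $K$ from $a$ to $b$.  Let
$\beta$ be a tame arc from $a$ to $b$ which otherwise misses $K$, and
let $\delta$ be a parallel of $\gamma \cup \beta$ whose linking number
with $K$ is zero.  The arc $\gamma$ is \emph{essential} if there are
arbitrarily small perturbations $\beta$ of the secant $ab$ for which
$\delta$ is not null-homotopic in $\R^3 - K$.  The secant $ab$ is
\emph{essential} if both arcs of $K$ between its ends are.  A flipped
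quadrisecant $abcd$ is \emph{essential} if $ab$ and $cd$ are, and a
simple one is \emph{essential} if $ab$, $bc$, and $cd$ are.
\label{def:essential}
\end{definition}

The reason for Theorem~\ref{th:flipped} can be seen in a weaker
statement:

\begin{theorem} Suppose that two points move along a hyperbolic knot
$K$, never meeting, until they have changed places.  Then at some moment
the open segment between them meets $K$.
\end{theorem}

\begin{proof} Otherwise the segments sweep out a singular M\"obius strip
whose interior misses $K$ and whose boundary runs an odd number of times
along $K$.  Push the boundary slightly into the strip.  The result is a
peripheral element of the knot group which is the square of the core of
the strip.  A square root of a parabolic isometry has the same fixed
point, so the core lies in the same peripheral subgroup.  But in that
subgroup an element with odd longitudinal coordinate is not a square.
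\end{proof}

The proof of Theorem~\ref{th:flipped} rests on the central idea of
\cite{Kuperberg}.  There the secants of $K$ are organized into a
M\"obius strip, and those which $K$ cuts in a topologically non-trivial
way form an obstruction set.  A path across the strip which avoids this
set yields a spanning disk.  We look instead for a loop which goes
around the strip.  To find one, we divide the obstruction set according
to the arc of $K$ which does the cutting, and apply the Borsuk--Ulam
theorem.  The division is Denne's distinction between direct and
reversed trisecants \cite{Denne:thesis}, which she applies to a
different projection of the set of trisecants.

\section{Classes of secants}
\label{sec:classes}

In this section we attach a homotopy class to a secant even when it
passes through the knot.  This takes the place of general position.

Let $K$ be a tame knot, parameterized by a function $K(t)$ of period 1.
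Choose an open neighborhood $N$ of $K$ and identify it with
$(\R/\Z) \times D$, where $D$ is an open disk, so that $K(t) = (t,0)$.
A \emph{box} is a set $I \times D'$, where $I$ is an open interval and
$D' \subseteq D$ is an open disk centered at $0$.  Every point of $K$
lies in arbitrarily small boxes.  If $B$ is a box, then $B - K$ is path
connected and its fundamental group is generated by a meridian.

Let $X = \R^3 - K$ and $N' = N - K$.  Since $\pi_1(N')$ is abelian, each
$x \in N'$ has a well-defined oriented meridian $\mu_x \in \pi_1(X,x)$.
Fix a base point $x_0 = (0,z_0) \in N'$ and write $\pi = \pi_1(X,x_0)$
and $\mu = \mu_{x_0}$.  Let $\lambda$ be the loop $t \mapsto (t,z_0)$,
and let $P = \langle \mu,\lambda \rangle$ be the peripheral subgroup.
If $K$ is non-trivial, then $P$ is free abelian on $\mu$ and $\lambda$
by the loop theorem.

Suppose that $x \in N'$ and that $r \in \R$ represents its first
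coordinate.  Let $\tau(x,r)$ be a path in $N'$ from $x_0$ to $x$ along
which the first coordinate, followed continuously, goes from $0$ to $r$.
Its homotopy class is unique up to left multiplication by a power of
$\mu$.  If $\alpha$ is a path in $X$ from $x \in N'$ to $y \in N'$, and
$r$ and $r'$ represent the first coordinates of $x$ and $y$, then the
\emph{class} of $\alpha$ is the double coset
\[ \langle\mu\rangle\; \tau(x,r)\,\alpha\,\tau(y,r')^{-1}\;
   \langle\mu\rangle . \]
Adding 1 to $r$ multiplies the class by $\lambda$ on the left.  Adding 1
to $r'$ multiplies it by $\lambda^{-1}$ on the right.

Fix $\eps_0 > 0$ so that, for every $s$, each point within $\eps_0$ of
$K(s)$ lies in $N$ and has first coordinate within $1/4$ of $s$.  For
real $s$ and $t$, let
\[ \ell_{st}(u) = (1-u)K(s) + uK(t), \qquad 0 \le u \le 1. \]
For $0 < \eps \le \eps_0$, an \emph{$\eps$-approximation} of this secant
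is a path $\alpha:[0,1] \to X$ with $|\alpha(u) - \ell_{st}(u)| < \eps$
for all $u$.  Such paths exist because $K$ is tame.  We compute the
class of an approximation using $r$ within $1/4$ of $s$ and $r'$ within
$1/4$ of $t$.

\begin{definition} A path $\alpha$ in $X$ from $x \in N'$ to $y \in N'$
is \emph{$\mu$-essential} if $\alpha\mu_y\alpha^{-1} \ne \mu_x$.  A
secant is \emph{$\mu$-essential} if it has a $\mu$-essential
$\eps$-approximation for every $\eps$.
\end{definition}

This property does not depend on the direction of the path or secant.
The next lemma is the counterpart of facts about essential secants in
\cite{Kuperberg,DDS}.

\begin{lemma} A limit of $\mu$-essential secants is $\mu$-essential.  A
$\mu$-essential secant is essential, and it is not contained in $N$.  In
particular it is neither a point nor a subset of $K$. \label{lem:basic}
\end{lemma}

\begin{proof} An $\eps/2$-approximation of a secant is an
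$\eps$-approximation of every secant whose ends are within $\eps/2$ of
its ends.  This proves the first claim.

A path which is homotopic in $X$, with its ends fixed, to a path in $N'$
is not $\mu$-essential.  If a secant lies in $N$, then its close
approximations lie in $N'$, so the secant is not $\mu$-essential.

Finally, let $\alpha$ be a close $\mu$-essential approximation of $ab$.
Join its ends to $a$ and $b$ within small boxes, and perturb the result
to a tame arc $\beta$ which meets $K$ only at its ends.  For either arc
$\gamma$ of $K$, the curve $\delta$ of Definition~\ref{def:essential} is
freely homotopic in $X$ to $\alpha$ followed by a path in $N'$.  Hence
$\delta$ is not null-homotopic.
\end{proof}

Call a secant \emph{obstructed} if some point of $K$ in its interior
divides it into two $\mu$-essential secants.  Kuperberg repairs a disk
at a topologically trivial trisecant by sliding the intersection to the
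boundary.  The following lemma performs this repair on homotopy classes,
and allows any set of intersections.

\begin{lemma} If $\ell = \ell_{st}$ is not obstructed, then there is an
$\eps$ such that all $\eps$-approximations of $\ell$ have the same
class. \label{lem:class}
\end{lemma}

\begin{proof} For each $u \in [0,1]$ we choose a neighborhood $B_u$ of
$\ell(u)$.  If $\ell(u) \notin K$, it is a round ball which misses $K$.
If $\ell(u) \in K$, then at least one of the secants $\ell[0,u]$ and
$\ell[u,1]$ is not $\mu$-essential.  This is the hypothesis when
$0<u<1$, and it follows from Lemma~\ref{lem:basic} when $u$ is 0 or 1.
Choose one such secant, and call $u$ \emph{left} or \emph{right}
accordingly.  Choose $\eps_u$ so that no $\eps_u$-approximation of that
secant is $\mu$-essential, and let $B_u$ be a box of diameter less than
$\eps_u/2$.

By compactness there are $0 = v_0 < \dots < v_n = 1$ and
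$u_1,\dots,u_n$ with $\ell[v_{i-1},v_i] \subset B_{u_i}$.  Let $C_i$ be
a neighborhood of $\ell(v_i)$, either a box or a ball missing $K$, which
has diameter less than $\eps_0$ and lies in $B_{u_i}$ and $B_{u_{i+1}}$
(in whichever is defined, if $i$ is $0$ or $n$).  Choose $\eps$ smaller
than each of the numbers $\eps_{u_i}/2$ that is defined.  Make it also
so small that the $\eps$-neighborhood of $\ell[v_{i-1},v_i]$ lies in
$B_{u_i}$ and that of $\ell(v_i)$ lies in $C_i$, for all $i$.

Let $\alpha$ and $\alpha'$ be $\eps$-approximations of $\ell$.  Join
$\alpha'(v_i)$ to $\alpha(v_i)$ by a path $\beta_i$ in $C_i - K$, and
put
\[ \gamma_i = \alpha'[0,v_i]\cdot\beta_i\cdot\alpha[v_i,1]. \]
We compute the classes of these paths with $r$ near $s$ and $r'$ near
$t$, as before.  Then $\gamma_0$ has the class of $\alpha$ and
$\gamma_n$ has the class of $\alpha'$.  It remains to compare
$\gamma_{i-1}$ with $\gamma_i$.

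Both paths begin with $\alpha'[0,v_{i-1}]$ and end with $\alpha[v_i,1]$,
and their middle parts lie in $B_{u_i} - K$.  If $B_{u_i}$ misses $K$,
they are homotopic.  Otherwise they differ by a power of the meridian,
which may be inserted at either end of the middle part.

Suppose that $u_i$ is left.  Since
$|\ell(v_{i-1}) - \ell(u_i)| < \eps_{u_i}/2$, the path
$\alpha'[0,v_{i-1}]$, linearly reparameterized, is an
$\eps_{u_i}$-approximation of $\ell[0,u_i]$.  It is therefore not
$\mu$-essential.  So the inserted meridians can be moved along it to the
start of the path, where they do not affect the class.  If $u_i$ is
right, they can be moved along $\alpha[v_i,1]$ to the end of the path in
the same way.
\end{proof}

If $\ell_{st}$ is not obstructed, we write $g(s,t)$ for the class given
by Lemma~\ref{lem:class}.  Close approximations of nearby secants are
$\eps$-approximations of $\ell_{st}$.  Thus $g$ is locally constant on
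the set of unobstructed pairs $(s,t)$.  Reversing the approximations and
shifting the parameters gives, for each integer $j$,
\begin{equation}
g(t+j,s+j+1) = \lambda^j\, g(s,t)^{-1}\, \lambda^{-j-1}. \label{eq:swap}
\end{equation}

\section{Flipped quadrisecants}
\label{sec:flipped}

We need one fact about the sphere and one about knot groups.

\begin{lemma} Let $C \subset S^2$ be a closed set which is disjoint from
$-C$.  Then some component of $S^2 - (C \cup -C)$ is invariant under the
antipodal map. \label{lem:sphere}
\end{lemma}

\begin{proof} We may assume that $C$ is not empty.  If no component is
invariant, we can give each component a sign so that antipodal
components have opposite signs.  Let $h(x)$ be the distance from $x$ to
$C \cup -C$, multiplied by the sign of the component containing $x$.
This is a continuous odd function which vanishes exactly on $C \cup -C$.
The function $f(x) = d(x,C) - d(x,-C)$ is also continuous and odd, and
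it has no zero on $C \cup -C$.  Then $(f,h)$ is an odd map
$S^2 \to \R^2$ with no zero, contrary to the Borsuk--Ulam theorem.
\end{proof}

The next lemma is not new.  Roots of peripheral elements were studied by
Simon \cite{Simon}, and Hughes and Kim \cite{HK} obtain the same class
of knots from immersed M\"obius strips.  We derive it from the following
standard consequences of the characteristic submanifold theorem
(\cite[Chapter VI]{JS}; see also \cite[\S 2.5]{AFW}).  Let $K$ be
non-trivial, and let $M$ be the piece of the JSJ decomposition of its
exterior which contains the boundary.  If the centralizer of a
non-trivial element $y \in P$ is larger than $P$, then $M$ is Seifert
fibered, $y$ is a power of the regular fiber, and the centralizer of $y$
is $\pi_1(M)$.  When $M$ is Seifert fibered, it is a torus knot
exterior, a cable space, or a composing space.

\begin{lemma} If $K$ is non-trivial and there is a $w \in \pi$ with
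$w \notin P$ and $w^2 \in P$, then $K$ is an even cable.
\label{lem:root}
\end{lemma}

\begin{proof} Knot groups are torsion-free, so $w^2 \ne 1$.  The
centralizer of $w^2$ contains both $P$ and $w$.  Hence $M$ is Seifert
fibered, $w \in \pi_1(M)$, and $w^2$ is a power of the regular fiber
$h$.  Since $h \in P$ and $w \notin P$, the image of $w$ in
$\pi_1(M)/\langle h \rangle$ has order two.  This quotient is a free
product of cyclic groups, and the orders of the finite factors are the
multiplicities of the singular fibers.  So some multiplicity is even.

A composing space has no singular fibers.  The exterior of the $(p,q)$
torus knot has multiplicities $p$ and $q$.  A cable space has one
singular fiber, whose multiplicity is the winding number of the cable.
In each possible case $K$ is an even cable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flipped}] Let $K$ be a tame knot
with no essential flipped quadrisecant.  We show that it is an even
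cable, and we may assume that it is non-trivial.  Let
\[ S = \{(s,t) \in \R^2 : s \le t \le s+1\}, \qquad
   \iota(s,t) = (t,s+1). \]
The map $\iota$ reverses secants, and $\iota^2$ is translation by
$(1,1)$.  The quotient $S/\iota$ is the M\"obius strip of secants, and
the annulus $S/\iota^2$ is its double cover.

Let $O_+$ be the set of $(s,t) \in S$ for which there is an $m$ with
$s<m<t$ such that $K(m)$ lies in the interior of $\ell_{st}$ and divides
it into two $\mu$-essential secants.  Define $O_-$ in the same way with
$t<m<s+1$.  Then $O = O_+ \cup O_-$ is the set of obstructed pairs in
$S$, and $\iota$ exchanges $O_+$ and $O_-$.

Both sets are closed.  For instance, along a convergent sequence in
$O_+$ we may assume that the parameters $m$ converge.  By
Lemma~\ref{lem:basic}, the two limiting secants are $\mu$-essential, and
so neither is a point.  Thus the limit of the $m$'s is strictly between
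those of the $s$'s and the $t$'s, and the limit pair lies in $O_+$.
Neither set meets $\partial S$, where the secants are points.

We claim that $O_+$ and $O_-$ are disjoint.  Suppose that $(s,t)$ lies
in both, and put $a = K(s)$ and $d = K(t)$.  The definitions provide two
points in the interior of $ad$, one on each of the open arcs of $K$
between $a$ and $d$.  Call them $b$ and $c$, in order from $a$ to $d$.
Then $a$ is opposite $d$ on $K$, and the secants $ab$ and $cd$ are
$\mu$-essential.  By Lemma~\ref{lem:basic} they are essential and are
not subsets of $K$.  The secant $bc$ is not a subset of $K$ either,
since each arc of $K$ from $b$ to $c$ contains $a$ or $d$.  So the four
points lie in different components of the intersection of $K$ with their
line, and $abcd$ is an essential flipped quadrisecant.  This
contradiction proves the claim.

Collapse each boundary circle of $S/\iota^2$ to a point.  The result is
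a sphere, on which $t-s$ measures latitude and $(s+t)/2 \in \R/\Z$
measures longitude.  In these coordinates $\iota$ is the antipodal map.
The images of $O_+$ and $O_-$ are disjoint, closed, and antipodal.  By
Lemma~\ref{lem:sphere}, their complement has an invariant component $U$.
Deleting the poles from $U$, if it contains them, leaves it connected
and invariant.  So some path in $U$ avoids the poles and joins a point
to its antipode.

This path lifts to a path in $S - O$ from a point $(s,t)$ to
\[ \iota^{2j+1}(s,t) = (t+j,s+j+1) \]
for some integer $j$.  The class $g$ is constant along the lift.  Let
$x \in \pi$ represent it.  By (\ref{eq:swap}),
\[ \lambda^j x^{-1} \lambda^{-j-1} = \mu^k x \mu^l \]
for some integers $k$ and $l$.  In other words $x^{-1} = y_1xy_2$, where
$y_1 = \lambda^{-j}\mu^k$ and $y_2 = \mu^l\lambda^{j+1}$.  The element
$w = xy_1$ then satisfies
\[ w^2 = x(y_1x)y_1 = y_2^{-1}y_1 = \lambda^{-2j-1}\mu^{k-l}. \]
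Because the exponent of $\lambda$ is odd, $w \notin P$.  By
Lemma~\ref{lem:root}, $K$ is an even cable.
\end{proof}

\section{Knots near a paraboloid}

Our examples are made from arcs on a convex surface and chords beneath
it.  Wrapping a diagram onto a convex surface, so that collinearities
come from pairs of crossings, is a familiar device; compare
\cite{MM,BH}.

Let $\Omega$ be the solid $z \le -x^2-y^2$ and let $\Sigma$ be its
boundary.  We identify $\Sigma$ with the $xy$-plane by vertical
projection.  A \emph{chord} is a closed segment joining two points of
$\Sigma$.  For a chord $Z$, let $\Delta(Z)$ be the open disk in the
plane which has the projection of $Z$ as a diameter.  The boundary of
this disk lifts to the intersection of $\Sigma$ with a non-vertical
plane $\Pi(Z)$, which contains $Z$.  A point of $\Omega$ on or above
$\Pi(Z)$ projects into the closure of $\Delta(Z)$, and a point strictly
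above it projects into $\Delta(Z)$.  In particular, if the projection of
a chord $Z'$ misses the closure of $\Delta(Z)$, then $Z'$ is strictly
below $\Pi(Z)$.

\begin{lemma} Let $K$ be a knot which consists of finitely many disjoint
chords joined by arcs in $\Sigma$, and let $abcd$ be a quadrisecant of
$K$.  Then $b$ and $c$ lie on different chords $Z$ and $Z'$.  If $Z'$ is
strictly on one side of $\Pi(Z)$, then $a$ is strictly on the other
side.  The same holds with $Z$, $\Pi(Z')$, and $d$ in place of $Z'$,
$\Pi(Z)$, and $a$. \label{lem:chords}
\end{lemma}

\begin{proof} Since $\Omega$ is strictly convex, $b$ and $c$ are
interior points of $\Omega$, so they lie on chords.  The chords are
different because the segment $bc$ is not a subset of $K$.  The other
claims hold because $b \in \Pi(Z)$ lies between $a$ and $c$, and
$c \in \Pi(Z')$ lies between $b$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}] Take a knot diagram, and
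surround its crossings by small round disks with disjoint closures.
Arrange that each disk meets the diagram only in the two crossing
strands and that the lower strand is a diameter.  Lift the diagram to
$\Sigma$, and replace the lower strand at crossing $i$ by the chord
$Z_i$ with the same ends.  The result is a knot with the given diagram.

Let $abcd$ be a quadrisecant, with $b \in Z_i$ and $c \in Z_j$.  By
Lemma~\ref{lem:chords}, $a$ is strictly above $\Pi(Z_i)$, so it lies on
the upper strand at crossing $i$.  Likewise $d$ lies on the upper strand
at crossing $j$.  Write $o_i$ and $u_i$ for the upper and lower passages
through crossing $i$.  The cyclic order of $a,b,c,d$ is then the order
of $o_i,u_i,u_j,o_j$ in the Gauss word.  In particular the quadrisecant
is alternating if $i$ and $j$ are interlaced in this word.

In the standard diagram of the $(2,q)$ torus knot, any two crossings are
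interlaced.  The standard diagram of the figure-eight knot has the word
\[ o_1\,u_2\,o_3\,u_4\,o_2\,u_1\,o_4\,u_3. \]
Only the pairs $\{1,2\}$ and $\{3,4\}$ are not interlaced.  For each of
them $o_i$ is opposite $o_j$, so the quadrisecant is flipped.
\end{proof}

\section{The knot $5_2$}

The construction of the last section does not prove
Theorem~\ref{th:simple}.  In the standard diagram of $5_2$, the two
outer crossings of the three-crossing twist give a simple quadrisecant.
We remove it by making one strand of the twist a single chord, and
sending the other strand under it along a deeper chord.

Let $K$ consist of four chords $Z_i$ and four arcs
$\sigma_i \subset \Sigma$, in the cyclic order
\[ Z_1,\ \sigma_1,\ Z_2,\ \sigma_2,\ Z_3,\ \sigma_3,\ Z_4,\ \sigma_4. \]
Their projections are the polygonal paths with the following vertices:
\begin{align*}
Z_1 &: (0,-2),\ (0,2); \\
\sigma_1 &: (0,2),\ (1,-2),\ (0,-4); \\
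Z_2 &: (0,-4),\ (0,-6); \\
\sigma_2 &: (0,-6),\ (-3,-6),\ (-3,5),\ (2,5),\ (2,0),\ (1,0); \\
Z_3 &: (1,0),\ (-1,0); \\
\sigma_3 &: (-1,0),\ (-2,0),\ (-2,-5),\ (3,-5),\ (3,6),\ (0,6); \\
Z_4 &: (0,6),\ (0,4); \\
\sigma_4 &: (0,4),\ (-1,2),\ (0,-2).
\end{align*}
Thus $K$ is made of finitely many segments and arcs of parabolas, and it
has finite total curvature.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.62]
\begin{scope}[line width=1.6pt]
\draw (0,-2)--(0,-.2) (0,.2)--(0,2);
\draw (1,0)--(.66,0) (.34,0)--(-.34,0) (-.66,0)--(-1,0);
\draw (0,-4)--(0,-4.8) (0,-5.2)--(0,-6);
\draw (0,6)--(0,5.2) (0,4.8)--(0,4);
\end{scope}
\draw (0,2)--(1,-2)--(0,-4);
\draw (0,-6)--(-3,-6)--(-3,5)--(2,5)--(2,0)--(1,0);
\draw (-1,0)--(-2,0)--(-2,-5)--(3,-5)--(3,6)--(0,6);
\draw (0,4)--(-1,2)--(0,-2);
\node at (-.5,-2.2) {$Z_1$};
\node at (.55,-5.6) {$Z_2$};
\node at (1.05,.45) {$Z_3$};
\node at (-.55,5.6) {$Z_4$};
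\node at (1.1,-3) {$\sigma_1$};
\node at (-3.5,2) {$\sigma_2$};
\node at (3.5,-2) {$\sigma_3$};
\node at (-1.1,3) {$\sigma_4$};
\end{tikzpicture}
\caption{The knot $K$ seen from above, with the chords drawn thick.
\label{f:knot}}
\end{center}
\end{figure}

The projection has five crossings, shown in Figure~\ref{f:knot}.  Four
of them, at $(\pm 1/2,0)$ and $(0,\pm 5)$, have an arc of $\Sigma$ above
a chord.  At the origin, $Z_3$, which has height $z=-1$, passes above
$Z_1$, which has height $z=-4$.  The diagram is alternating.  Starting
on $\sigma_1$ at $(1/2,0)$, its Dowker--Thistlethwaite code is
$4\;8\;10\;2\;6$, so $K$ is a $5_2$ knot.

\begin{proof}[Proof of Theorem~\ref{th:simple}] Write
$\Delta_i = \Delta(Z_i)$ and $\Pi_i = \Pi(Z_i)$.  The disks $\Delta_1$
and $\Delta_3$ are centered at the origin and have radii 2 and 1, and
$\Pi_1$ and $\Pi_3$ are the planes $z=-4$ and $z=-1$.  The disks
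$\Delta_2$ and $\Delta_4$ have radius 1 and centers $(0,-5)$ and
$(0,5)$.  For $i \ne j$ the chord $Z_j$ is therefore strictly below
$\Pi_i$, with one exception: $Z_3$ is strictly above $\Pi_1$.  From the
list of vertices we read off four facts.
\begin{enumerate}
\item The points of $K$ strictly above $\Pi_2$ lie on $\sigma_3$.
\item The points of $K$ strictly above $\Pi_4$ lie on $\sigma_2$.
\item The points of $K$ strictly above $\Pi_3$ lie on the first edge of
$\sigma_1$ or the last edge of $\sigma_4$, and project into $\Delta_3$.
\item The only point of $K$ in the plane $x=0$ which is strictly above
$\Pi_1$ is the midpoint of $Z_3$.
\end{enumerate}

Let $abcd$ be a quadrisecant.  Reversing it does not change its kind, so
by Lemma~\ref{lem:chords} we may assume that $b \in Z_i$ and
$c \in Z_j$ with $i<j$.

Suppose first that $(i,j) \ne (1,3)$.  Then $a$ is strictly above
$\Pi_i$ and $d$ is strictly above $\Pi_j$.  If $i=1$, then both chords
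lie in the plane $x=0$, and hence so does $a$.  The four facts now
locate $a$ and $d$:
\[
\begin{array}{c|c|c|c|c}
a & b & c & d & \text{cyclic order on } K \\ \hline
Z_3 & Z_1 & Z_2 & \sigma_3 & b\,c\,a\,d \\
Z_3 & Z_1 & Z_4 & \sigma_2 & b\,d\,a\,c \\
\sigma_3 & Z_2 & Z_3 & \sigma_4 \cup \sigma_1 & b\,c\,a\,d \\
\sigma_3 & Z_2 & Z_4 & \sigma_2 & b\,d\,a\,c \\
\sigma_4 \cup \sigma_1 & Z_3 & Z_4 & \sigma_2 & b\,c\,a\,d
\end{array}
\]
In every row $a$ is opposite $b$, so the quadrisecant is alternating.

Now suppose that $(i,j) = (1,3)$.  Then $a$ is strictly below the plane
$z=-4$, and $d$ is strictly above $\Pi_3$.  By the third fact, $d$ lies
on an edge of $\sigma_1$ or $\sigma_4$ which is adjacent to $Z_1$.  Let
$\gamma$ be the arc of $K$ which goes from $b$ along $Z_1$, and then
along that edge to $d$.  The second part of $\gamma$ lies in $\Sigma$
and projects to a segment joining a point of $\partial\Delta_1$ to a
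point of $\Delta_3$.  By convexity this segment lies in the closure of
$\Delta_1$.  Hence $z \ge -4$ on all of $\gamma$, and $a \notin \gamma$.
Also $c \notin \gamma$, because $\gamma$ misses $Z_3$.  So $b$ and $d$
are adjacent in the cyclic order.  In a simple quadrisecant they are
opposite.
\end{proof}

The failure of Conjecture~\ref{conj} does not depend on the corners or
the straight pieces of $K$.

\begin{corollary} There are smooth $5_2$ knots, and polygonal ones, which
are in general position and have no essential simple quadrisecant.
\end{corollary}

\begin{proof} Round the corners of $K$, or inscribe fine polygons in it,
and then perturb slightly.  This gives knots $h_n(K)$ of the required
sort, where the $h_n$ are homeomorphisms of $\R^3$ converging uniformly
to the identity.  Suppose that infinitely many of them have an essential
simple quadrisecant $a_nb_nc_nd_n$.  Pass to a subsequence for which the
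four points converge to $a,b,c,d \in K$.

If none of the secants $ab$, $bc$, and $cd$ is a subset of $K$, then the
limit points are distinct and form a simple quadrisecant of $K$, which
is impossible.  So one of these secants, say $ab$, is a point or an arc
of $K$.  Choose a box $B$ which contains it.  For large $n$, the open
set $h_n(B)$ contains the secant $a_nb_n$ and an arc of $h_n(K)$ with
the same ends.  For this arc and any small perturbation of the secant,
the curve $\delta$ of Definition~\ref{def:essential} may be taken in
$h_n(B - K)$.  The fundamental group of this set is generated by a
meridian, and $\delta$ has linking number zero with the knot, so
$\delta$ is null-homotopic.  Thus $a_nb_n$ is not essential, a
contradiction.
\end{proof}

\section{Questions left open}

Theorems~\ref{th:flipped} and~\ref{th:torus} decide whether a knot type
forces a flipped quadrisecant, except for the even cables other than the
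$(2,q)$ torus knots.  Their groups do contain the square root produced
in Section~\ref{sec:flipped}, so our argument says nothing about them.

\begin{question} Are the $(2,q)$ torus knots the only non-trivial knots
which can avoid flipped quadrisecants?  In particular, can the $(3,4)$
torus knot avoid them?
\end{question}

Theorem~\ref{th:simple} removes the proposed example of a knot type
which forces a simple quadrisecant, and we have no other to offer.

\begin{question} Does any knot type force a simple quadrisecant?  Do the
twist knots with sufficiently many crossings?
\end{question}

\end{document}
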